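# A short proof that single-minded buyers need unbounded menus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devanur, Goldner, Saxena, Schvartzman and Weinberg proved that revenue-optimal mechanisms for one single-minded buyer can need arbitrarily many options, even with three items. We prove this from a telescoping integral and the fact that two points determine a line. The distribution is explicit and its optimum is unique. Independently, we give a short proof of their companion theorem that a finite menu always suffices for these three items. As a by-product, we show that finiteness fails for four items.

## 1. Model and results

There is a finite, partially ordered set of items. A buyer of type $(v,G)$ has value $v\in[0,H]$ for any item $G'\succeq G$, and value $0$ for anything else. We call $G$ the buyer's *interest*.

A *mechanism* assigns to each type a lottery over items and a payment $p_G(v)\ge0$, and is incentive compatible and individually rational. It is *optimal* for a distribution of types if it maximizes the expected payment. Let $a_G(v)$ be the probability that type $(v,G)$ receives an acceptable item, and let
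$$u_G(v)=v\,a_G(v)-p_G(v).$$
As in [1], the *menu complexity* is the number of distinct pairs $(G,a_G(v))$.

We use two standard facts, immediate from the definitions.

* The function $u_G$ is convex, $u_G(0)=0$, and $a_G(v)\in[0,1]$ is a subgradient at $v$. Thus $a_G=u_G'$ wherever the derivative exists in $(0,H)$.
* If $G'\succ G$, then $u_G\ge u_{G'}$, because type $(v,G)$ can report $(v,G')$.

### Previous results

For one item a posted price is optimal [2]. For $n$ totally ordered items, $2^n-1$ options suffice [3] and can be necessary [4]. The main theorem of [1] is that no bound exists once two incomparable items dominate a third, in particular whenever the minimal DAG of the order has a node of out-degree at least two. We prove it in the following explicit form.

**Theorem 1.** *Suppose that $A\succ C$, $B\succ C$, and $A,B$ are incomparable. For every $m\ge2$ there is a distribution with a density on $[0,m+2]\times\{A,B,C\}$ for which all optimal mechanisms have the same utilities $u_A,u_B,u_C$. In each of them, $a_C$ takes each of the values*
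$$\frac1{2m-1},\ \frac3{2m-1},\ \dots,\ \frac{2m-1}{2m-1}$$
*with positive probability. In particular, every optimal mechanism has menu complexity at least $m$.*

The companion theorem of [1] is the following. Our version also allows distributions with atoms.

**Theorem 2.** *If $A,B,C$ as above are the only items, then every distribution on $[0,H]\times\{A,B,C\}$ has an optimal mechanism of finite menu complexity.*

The only earlier proof of unboundedness that I know is the one in [1]. It sets up a continuous Lagrangian dual with ironed virtual values and analyzes a candidate dual solution (Appendices A and E). It realizes that solution through a "Master Theorem" (Appendix H). It then certifies optimality through the primal recovery algorithm developed for the finiteness theorem (Appendix F).

### What is new

Section 2 is the entire proof of Theorem 1. Its first lemma builds a distribution under which lost revenue *equals* a weighted sum of the slacks of inequalities of our choice. This makes optimality immediate. Its second lemma gives existence, uniqueness and distinctness of the options in one induction. No dual program, ironing or recovery algorithm is needed.

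Section 3 proves Theorem 2 by perturbing an optimizer directly. Section 4 reuses the first lemma to prove a result that, to my knowledge, is new. The authors of [1, §5] ask for upper bounds beyond three items, and the result shows that finiteness does not extend.

**Theorem 3.** *For three pairwise incomparable items $A,B,D$ dominating a fourth item $C$, there is a distribution with a density on $[0,3]\times\{A,B,C,D\}$ for which every optimal mechanism has infinite menu complexity.*

The idea of interleaving the affine pieces of $u_A$ and $u_B$ comes from [1]. Perturbed equal-revenue distributions appear in [1, 4], and choosing a distribution to fit a given mechanism goes back at least to [5].

## 2. Proof of Theorem 1

### Making chosen inequalities tight

**Lemma 1.** *Let $H\ge3$ and let $\mathcal G$ be a set of items. Let*
$$S(u)=\sum_{G\in\mathcal G}\sum_t c_{G,t}\,u_G(t),\qquad \sum_{G,t}|c_{G,t}|<\infty,$$
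*where $t$ ranges over a finite or countable subset of $[1,H]$. Suppose that $S(u)\ge0$ for every mechanism, and that some mechanism satisfies*
$$S(u)=0,\qquad u_G(1)=0,\qquad u_G(H)-u_G(H-1)=1\qquad(G\in\mathcal G).\tag{$*$}$$
*Then there is a positive probability density on $[1,H]\times\mathcal G$ whose optimal mechanisms are exactly those satisfying $(*)$.*

*Proof.* Almost everywhere, $p_G(v)/v^2=(u_G(v)/v)'$. Hence
$$t\int_1^t\frac{p_G(v)}{v^2}\,dv=u_G(t)-t\,u_G(1).\tag{1}$$
Choose $\varepsilon>0$ with $\varepsilon H\sum|c_{G,t}|<1$. Define coefficients $b_{G,t}$ and functions $h_G$ on $[1,H]$ by
$$\sum_{G,t}b_{G,t}\,u_G(t)=\sum_G\big[u_G(H)-u_G(H-1)\big]-\varepsilon S(u),\qquad h_G(v)=\sum_{t\ge v}t\,b_{G,t}.$$
The bracket contributes either $1$ or $H$ to $h_G(v)$, and $\varepsilon S$ contributes less than $1$ in absolute value. So $h_G>0$.

Take the density $f_G(v)=h_G(v)/(Zv^2)$, where $Z$ normalizes the total mass. Multiplying (1) by $b_{G,t}$ and summing gives, for every mechanism,
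$$Z\cdot\mathrm{Revenue}=\sum_G\big[u_G(H)-u_G(H-1)\big]-\varepsilon S(u)-\sum_Gh_G(1)\,u_G(1).\tag{2}$$
Each bracket is at most $1$, and the subtracted terms are nonnegative. So the right side is at most $|\mathcal G|$, with equality exactly when $(*)$ holds. ∎

### A rigid sequence of lines

**Lemma 2.** *Let $x_1<t_2<x_2<\dots<t_m<x_m$. There is exactly one sequence of affine functions $\ell_0=0,\ell_1,\dots,\ell_m$ such that $\ell_m$ has slope $1$ and*
$$\ell_k(x_k)=\ell_{k-1}(x_k)\quad(1\le k\le m),\qquad \ell_k(t_k)=\ell_{k-2}(t_k)\quad(2\le k\le m).\tag{3}$$
*Its slopes are strictly increasing.*

*Proof.* Two points determine a line, so the solutions of (3) are the scalar multiples of the one with $\ell_1(v)=v-x_1$. In that solution $\ell_1-\ell_0$ has positive slope. Suppose $\ell_{k-1}-\ell_{k-2}$ has positive slope. It vanishes at $x_{k-1}$, so it is positive at $t_k$. Then $\ell_k-\ell_{k-1}$ is negative at $t_k$ and zero at $x_k$, so it too has positive slope. Thus the slopes increase strictly from $0$, and exactly one multiple, a positive one, gives $\ell_m$ slope $1$. ∎

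### The instance

Put $H=m+2$ and $x_1=1$. For $2\le k\le m$, put $t_k=k$ and $x_k=k+\frac12$. Substitution in (3) shows that the lines of Lemma 2 are
$$\ell_k(v)=\frac{(2k-1)\,v-(k^2+2k-2)}{2m-1}\qquad(1\le k\le m).$$
Write $u_k=u_A$ for odd $k$ and $u_k=u_B$ for even $k$. We apply Lemma 1 to $\mathcal G=\{A,B,C\}$ and
$$S(u)=u_B(2)+\sum_{k=1}^m\big[u_k(k)-2u_k(k+1)+u_k(k+2)\big]+\sum_{k=2}^m\big[2u_C(x_k)-u_A(x_k)-u_B(x_k)\big].$$
Every term is nonnegative, by the two facts in Section 1. One can take $\varepsilon=1/(8H^2)$, which makes the density explicit. It remains to solve $(*)$.

**Some mechanism satisfies $(*)$.** Set $u_A=0$ on $[0,1]$, $u_B=0$ on $[0,2]$, and $u_k=\ell_k$ on $[k,k+2]$ for $1\le k\le m$. One of the two functions is still undefined on $(H-1,H]$. Continue it with slope $1$. By Lemma 2 the pieces join up, and both functions are convex with slopes in $[0,1]$.

For each piece $qv-p$ of $u_G$, where $G\in\{A,B\}$, offer item $G$ with probability $q$ at price $p$. Let the buyer pick a favorite option. This yields the utilities $u_A$, $u_B$ and $u_C=\max(u_A,u_B)$. All three vanish at $1$, have slope $1$ on $[H-1,H]$, and agree at each $x_k$ by (3). So $(*)$ holds.

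**Condition $(*)$ determines the utilities.** Under $(*)$, every term of $S$ vanishes. A convex function that meets a chord at its midpoint coincides with that chord, so $u_k$ is affine on $[k,k+2]$. These $m$ lines satisfy (3), because
$$u_A(1)=u_B(2)=0,\qquad u_A(x_k)=u_B(x_k)=u_C(x_k),$$
and $u_A,u_B$ are continuous. The last line has slope $1$ by $(*)$. By Lemma 2 the lines are $\ell_1,\dots,\ell_m$. Together with $(*)$, this determines $u_A$ and $u_B$.

For $k<m$, we have $u_C\ge\ell_k$ on $[x_k,x_{k+1}]$, with equality at both ends. By convexity, $u_C=\ell_k$ there. On $[x_m,H]$ we have $u_C\ge\ell_m$, with equality at $x_m$. Since $\ell_m$ has the largest allowed slope, $u_C=\ell_m$ there.

So in every optimal mechanism, and for each $k=1,\dots,m$, we have $a_C=(2k-1)/(2m-1)$ on an interval of positive probability. This proves Theorem 1. ∎

### Remark: the dual wording in [1]

Theorem 1 of [1] is worded in terms of its proof: a dual with a "top chain" of length $M$ forces $M$ options, and such a dual is feasible for some distribution. That wording is not needed above, but both parts can be read off.

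For the chain duals constructed in [1], complementary slackness says that the affine pieces of $u_A,u_B$ satisfy (3), with $m=M+1$ and last slope $1$. Lemma 2 then gives $M+1$ distinct positive probabilities, however the points are spaced.

To obtain such a dual, replace the $k=m$ bracket in the first sum of $S$ by $2-u_m(H)+u_m(m)$. The constant term does not affect the proof of Lemma 1, and the solutions of $(*)$ are unchanged. Move the other brackets of $\varepsilon S$ to the left side of (2) and divide by $Z$. The result is the Lagrangian of [1], with flow $\varepsilon/Z$ into each of $A,B$ at $x_2,\dots,x_m$, and ironing multiplier $(\varepsilon/Z)(1-|v-k-1|)_+$ on the $k$th piece for $k<m$. Its top chain is $x_m,\dots,x_2$.

## 3. Proof of Theorem 2

This section is independent of Section 2. Step 1 is the two-item ironing argument of [3]. Step 2 is a primal version of the common-price observation in [1]. Step 3 uses a standard perturbation that preserves mass and mean (see, for example, [6]).

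### Random prices

For a finite signed measure $\alpha$ on $[0,H]$, put
$$U_\alpha(v)=\int(v-r)_+\,d\alpha(r).$$
Let $R_G(r)=r\Pr[\text{value}\ge r\text{ and interest }G]$. This function is bounded and upper semicontinuous.

Every utility $u_G$ equals $U_\alpha$ for a probability measure $\alpha$, whose distribution function on $[0,H)$ is the right derivative of $u_G$. Since $a_G(v)\le\alpha([0,v])$, we have $p_G(v)\le\int_{[0,v]}r\,d\alpha$. So the revenue from interest $G$ is at most $\int R_G\,d\alpha$.

Conversely, let $\alpha,\beta,\gamma$ be finitely supported probability measures with $U_\gamma\ge\max(U_\alpha,U_\beta)$. Give type $(v,A)$ item $A$ with probability $\alpha([0,v])$ at price $\int_{[0,v]}r\,d\alpha$. Treat $B$ and $C$ likewise, using $\beta$ and $\gamma$. This is a mechanism with a finite menu, and its revenue is $\int R_A\,d\alpha+\int R_B\,d\beta+\int R_C\,d\gamma$.

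### Step 1: eliminate $C$

Define
$$\bar R(r)=\max\{\mathbb E R_C(X):\ X\text{ a random variable in }[0,H],\ \mathbb EX\le r\}.$$
The maximum is attained by some $X_r$ with at most three values. This follows from Carathéodory's theorem, applied to the compact set $\{(x,y):0\le x\le H,\ 0\le y\le R_C(x)\}$.

The function $\bar R$ is concave and nondecreasing, and $0\le R_C(r)\le\bar R(r)\le r$. So its slopes lie in $[0,1]$, and
$$\bar R(r)=\bar R(H)-\int(t-r)_+\,d\mu(t)$$
for a finite measure $\mu\ge0$ on $[0,H]$. Therefore $U_\gamma\ge\max(U_\alpha,U_\beta)$ implies
$$\int R_C\,d\gamma\ \le\ \int\bar R\,d\gamma\ =\ \bar R(H)-\int U_\gamma\,d\mu\ \le\ \bar R(H)-\int\max(U_\alpha,U_\beta)\,d\mu.$$

If $\alpha,\beta$ have finite support, a finitely supported $\gamma$ attains this bound. Indeed, $\max(U_\alpha,U_\beta)=U_\omega$ for a finitely supported probability measure $\omega$. Obtain $\gamma$ by replacing each atom $r$ of $\omega$ with the law of $X_r$. Then $U_\gamma\ge U_\omega$ by Jensen's inequality, and $\int R_C\,d\gamma=\int\bar R\,d\omega$.

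It thus suffices to find a finitely supported maximizer of
$$F(\alpha,\beta)=\int R_A\,d\alpha+\int R_B\,d\beta-\int\max(U_\alpha,U_\beta)\,d\mu$$
over pairs of probability measures. This domain is weakly compact, and $F$ is upper semicontinuous. So $F$ attains its maximum $F^*$ on a nonempty compact set. Choose a maximizer $(\alpha,\beta)$ for which $\int_0^H(U_\alpha^2+U_\beta^2)\,dv$ is largest.

### Step 2: if the supports share a point $r$, then $(\delta_r,\delta_r)$ is a maximizer

Let $\alpha',\beta'$ be $\alpha,\beta$ conditioned on $[r-\eta,r+\eta]$. For small $\theta>0$ we can write
$$(\alpha,\beta)=\theta(\alpha',\beta')+(1-\theta)(\alpha'',\beta'')$$
with probability measures $\alpha'',\beta''$. Both $U_{\alpha'}$ and $U_{\beta'}$ are at least $U_{\delta_r}-\eta$, so
$$\max(U_\alpha,U_\beta)\ge\theta(U_{\delta_r}-\eta)+(1-\theta)\max(U_{\alpha''},U_{\beta''}).$$
With upper semicontinuity of $R_A$ and $R_B$, this gives
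$$F^*\le\theta\big(F(\delta_r,\delta_r)+e(\eta)\big)+(1-\theta)F^*,$$
where $e(\eta)$ does not depend on $\theta$ and tends to $0$ with $\eta$. Hence $F(\delta_r,\delta_r)=F^*$.

### Step 3: if the supports are disjoint, then they are finite

Suppose, say, that the support of $\alpha$ has an accumulation point $r$. The measure $\beta$ vanishes near $r$, so $d=U_\alpha-U_\beta$ is convex there, with $d''=\alpha$. Thus $d$ has constant sign (positive, negative or zero) on each sufficiently short open interval with endpoint $r$. One such interval $I\subset(0,H)$ contains infinitely many support points of $\alpha$. Since $d$ is not affine on $I$, its sign there is nonzero.

Restrict $\alpha$ to three disjoint compact subintervals of $I$ of positive mass. Some nonzero linear combination $\sigma$ of these restrictions has zero mass and zero first moment. Then $U_\sigma$ is not identically zero, and it vanishes outside a compact subset of $I$. After scaling $\sigma$ down, both $\alpha\pm\sigma$ are probability measures, and both $d\pm U_\sigma$ have the same sign as $d$ everywhere.

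It follows that $s\mapsto F(\alpha+s\sigma,\beta)$ is affine on $[-1,1]$, so both endpoints are maximizers. One of them has $\int U_{\alpha\pm\sigma}^2>\int U_\alpha^2$, contrary to the choice of $(\alpha,\beta)$. This proves Theorem 2. ∎

## 4. Proof of Theorem 3

We let the interleaved pieces accumulate at $1$, and use the fourth item to rule out the common price of Step 2.

Let $H=3$ and $t_k=1+2^{2-k}$ for $k\ge1$. Again write $u_k=u_A$ for odd $k$ and $u_k=u_B$ for even $k$.

First we construct a mechanism. On $[t_{k+2},t_k]$, let $u_k$ be the chord of the parabola $\frac25(v-1)^2$. Set $u_A=u_B=0$ on $[0,1]$, and continue $u_B$ with slope $1$ on $[2,3]$. Both functions are convex with slopes in $[0,1]$, and $u_A(v)=v-\frac75$ on $[\frac32,3]$. Put $u_D(v)=(v-\frac75)_+$, so that $u_D\le u_A$. Offering the affine pieces as in Section 2 implements these utilities, with $u_C=\max(u_A,u_B)$.

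By strict convexity of the parabola, $u_A-u_B$ alternates in sign along $t_2,t_3,\dots$. Choose a zero $x_k\in(t_{k+1},t_k)$ for each $k\ge2$. Our mechanism then satisfies $(*)$ for all four items and the nonnegative form
$$\begin{aligned}S(u)={}&u_D(\tfrac75)+\big[u_C(3)-u_D(3)\big]+\sum_{k\ge2}2^{-k}\big[2u_C(x_k)-u_A(x_k)-u_B(x_k)\big]\\&+\sum_{k\ge1}2^{-k}\Big[u_k(t_k)-2u_k\big(\tfrac{t_k+t_{k+2}}2\big)+u_k(t_{k+2})\Big].\end{aligned}$$

Take the distribution given by Lemma 1, and consider any optimal mechanism. By $(*)$, its $u_k$ is affine on $[t_{k+2},t_k]$. So for $k\ge2$, the difference $d=u_A-u_B$ is affine on $[t_{k+1},t_k]$ and vanishes at the interior point $x_k$. Hence $d(t_2),d(t_3),\dots$ either all vanish or alternate strictly in sign.

Suppose they all vanish. Both utilities have slope $1$ on $[2,3]$, so $u_A=u_B$ on $[1,3]$. This common function is affine on each of the overlapping intervals $[t_{k+2},t_k]$, and so by $(*)$ it equals $v-1$. Since $u_D(\frac75)=0$, we get
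$$2=u_A(3)\le u_C(3)=u_D(3)\le3-\tfrac75,$$
a contradiction.

Thus $d$ changes sign infinitely often. With finite menu complexity, $u_A$ and $u_B$ would have finitely many affine pieces, and this would be impossible. ∎

## References

1. N. R. Devanur, K. Goldner, R. R. Saxena, A. Schvartzman and S. M. Weinberg. Optimal mechanism design for single-minded agents. *EC 2020*. arXiv:2002.06329.
2. R. B. Myerson. Optimal auction design. *Mathematics of Operations Research* 6 (1981), 58–73.
3. A. Fiat, K. Goldner, A. R. Karlin and E. Koutsoupias. The FedEx problem. *EC 2016*.
4. R. R. Saxena, A. Schvartzman and S. M. Weinberg. The menu complexity of "one-and-a-half-dimensional" mechanism design. *SODA 2018*. arXiv:1711.02165.
5. A. M. Manelli and D. R. Vincent. Multidimensional mechanism design: Revenue maximization and the multiple-good monopoly. *Journal of Economic Theory* 137 (2007), 153–185.
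6. A. Kleiner, B. Moldovanu and P. Strack. Extreme points and majorization: Economic applications. *Econometrica* 89 (2021), 1557–1593.
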